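\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=20mm,vmargin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\gh}{\mathrm{GH}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SO}{SO}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}
\title{Noncontractibility of the Gromov--Hausdorff cloud\\ of a hyperbolic space}
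\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
For every $n\ge7$, the Gromov--Hausdorff cloud of the real hyperbolic
space $\HH^n$ is not contractible, and does not have the homotopy type of
a CW complex. Thus Gromov's contractibility assertion, which is true for
Euclidean spaces, fails in constant negative curvature. The result also
holds within the class of proper metric spaces.
\end{abstract}

\section{Introduction}

The \emph{cloud} $[X]$ of a metric space $X$ consists of all metric
spaces at finite Gromov--Hausdorff distance from $X$, taken up to zero
distance. M.~Gromov asserted that such moduli spaces are complete and
contractible \cite[p.~78]{Gromov}. The name and the proof of
completeness are due to S.~A.~Bogatyy and A.~A.~Tuzhilin \cite{BT}.
I.~N.~Mikhailov proved contractibility for every normed space
\cite{normed}. Recently Mikhailov, A.~V.~Naianzin and B.~A.~Nesterov
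showed that the assertion is false in general: the cloud of
$\{0,1,2,\dots\}$, with distance $\max\{i,j\}$ between distinct points
$i,j$, is homotopy equivalent to a circle \cite{MNN}.

The counterexamples in \cite{MNN} are ultrametric spaces whose points
become more and more isolated, and the invariant that detects the circle
is read off from these isolated points. This leaves open whether
Gromov's assertion holds for the classical spaces of geometry, such as
symmetric spaces and universal covers of closed manifolds. Among the
three geometries of constant curvature, the cloud of a sphere is
contracted by rescaling, and the cloud of $\R^n$ is contractible by
\cite{normed}. We show that the third geometry behaves differently.

\begin{theorem}\label{thm:main}
Let $n\ge7$. There is a proper space $Y\in[\HH^n]$ such that no
neighborhood of $Y$ can be contracted to a point inside $[\HH^n]$.
In particular, $[\HH^n]$ is not contractible and is not homotopy
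equivalent to a CW complex.
\end{theorem}

The last assertion follows from the first because CW complexes are
locally contractible. We prove a more precise statement. Let $\TT$ be a
compact wedge of a suitable sequence of tori with diameters tending to
zero. We construct a continuous map $\Theta:\TT\to[\HH^n]$, taking the
wedge point to $Y$, that is not null-homotopic on any neighborhood of
the wedge point. All its values are proper spaces homeomorphic to $\R^n$,
so the theorem holds for every subclass of the cloud containing such
spaces. The same map shows that the Euclidean case of \cite{normed}
has no analogue for the Lipschitz distance.

\begin{corollary}\label{cor:lip}
For $m\ge6$, the space of metric spaces bi-Lipschitz equivalent to
$\R^m$, with the Lipschitz distance, is not contractible.
\end{corollary}

The contraction in \cite{normed} relies on the fact that a rough isometry
of a Banach space is close to an isometry. Rough isometries of $\HH^n$
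induce all bi-Lipschitz maps of the sphere at infinity \cite{BS}, and we
exploit this freedom. We place two kinds of approximate symmetries in
small balls of that sphere. The first is a nonlinear action of the
alternating group $A_4$, whose fixed set cannot be moved continuously.
The second looks like a short translation. The two kinds are
incompatible, so an almost isometry cannot carry one onto the other.
With a suitable arrangement of the balls, this forces all almost
isometries to preserve a system of marked sets. The permutations of these
sets then define a holonomy for small loops in the cloud. Finally, the
holonomy of the tori in $\Theta$ forces the approximate symmetries to
persist during a homotopy. The three implications can be repeated along
the whole homotopy, so the tori never become constant.

The nonlinear action needs six boundary dimensions. The cases
$2\le n\le6$ are not settled here, and we make no claim about the
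homotopy groups of $[\HH^n]$.

\section{Preliminaries}

Throughout, $m=n-1\ge6$ and $j=m-6$.

\subsection*{Metric conventions}
We use the formula $d_{\gh}(Z,Z')=\frac12\inf_F\dis F$, where $F$ runs
over the correspondences from $Z$ to $Z'$ and $\dis F$ is the distortion.
Correspondences are composed and inverted as relations, and
$\dis(F'F)\le\dis F'+\dis F$. The proof involves only compact families in
the cloud, so one may restrict to spaces of bounded cardinality and fix
a representative of each point.

\subsection*{The sphere at infinity}
We use the upper half-space model of $\HH^n$, with boundary
$S^m=\R^m\cup\{\infty\}$. For a homeomorphism $g$ of $S^m$ put
\[
 \|g\|=\sup\Bigl|\log\frac{[gx,gy,gz,gw]}{[x,y,z,w]}\Bigr|,\qquad
 [x,y,z,w]=\frac{|x-y|\,|z-w|}{|x-z|\,|y-w|},
\]
where the supremum is over quadruples of distinct points. Let $G$ be the
group of all $g$ with $\|g\|<\infty$, with the topology of uniform
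convergence on $S^m$. The function $\|\cdot\|$ is subadditive and lower
semicontinuous, and it vanishes on M\"obius maps.

If $g\infty=\infty$, then any two of the ratios $|gx-gy|/|x-y|$ differ
by a factor of at most $e^{2\|g\|}$. If, in addition, $g$ has finite
order or bounded displacement on $\R^m$, then it is
$e^{2\|g\|}$-bi-Lipschitz on $\R^m$. Normalizing by M\"obius maps gives
two more consequences. Every $g\in G$ is bi-Lipschitz for the round
metric. A sequence $g_i$ with $\|g_i\|$ bounded has a subsequence
converging in $G$, provided that the images of three given points stay
apart.

A self-correspondence $F$ of $\HH^n$ of finite distortion induces a
homeomorphism $\partial F$ of $S^m$. This operation respects composition
and ignores bounded perturbations \cite{BS}. The logarithm of the
cross-ratio is the boundary limit of
$\frac12(d(x,y)+d(z,w)-d(x,z)-d(y,w))$, so $\|\partial F\|\le2\dis F$.

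A \emph{marking} of $Z\in[\HH^n]$ is a correspondence $f$ from $Z$ to
$\HH^n$ of finite distortion. For a self-correspondence $F$ of $Z$ of
finite distortion write $\partial_fF=\partial(fFf^{-1})$, and put
\[
 |g|_f=\inf\{\dis F:\partial_fF=g\}\qquad(g\in G).
\]
This length is symmetric and subadditive, and
\begin{equation}\label{eq:length}
 \|g\|\le2|g|_f+4\dis f .
\end{equation}
If $2d_{\gh}(Z,\HH^n)<R$, then $Z$ has a marking $f'$ of distortion less
than $R$. With $u=\partial(f'f^{-1})$ we get
\begin{equation}\label{eq:conjugate}
 \|ugu^{-1}\|\le2|g|_f+4R\qquad(g\in G).
\end{equation}
It will be important that this bound does not involve $\dis f$.

\subsection*{Transformation groups}
We use four known results.
\begin{enumerate}
\item[(T1)] A locally compact group acting effectively by
quasiconformal homeomorphisms on a connected Riemannian manifold is a Lie
group \cite{Martin}; see \cite{RS} for Lipschitz actions. Hence a closed
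subgroup of $G$ on which $\|\cdot\|$ is bounded is a Lie group.
\item[(T2)] Newman's theorem: there is $\eps>0$ such that every
nontrivial action of a compact Lie group on the round sphere $S^m$ has
an orbit of diameter at least $\eps$ \cite[Section~III.9]{Bredon}.
Conjugating by a homothety shows that an action on $\R^m$ whose orbits
have uniformly bounded diameters is trivial.
\item[(T3)] Let $K$ be a finite group and $\cG$ a Lie group with
identity component $\cG_0$. The $\cG_0$-conjugacy classes in
$\operatorname{Hom}(K,\cG)$ are open. This is Weil's local rigidity
theorem \cite{Weil}, since the first cohomology of $K$ with
coefficients in a real representation vanishes.
\item[(T4)] Let $P=(\Z/p)^r$, with $p$ prime, act freely on a finite
$(N-1)$-connected complex, where $N=m(|P|-1)$. Every continuous map from
this complex to $\R^m$ is constant on some orbit. This is the
\"Ozaydin--Volovikov form of the Borsuk--Ulam theorem \cite{Vol}.
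\end{enumerate}

\section{A fixed set that cannot be moved}

Let $K=A_4$, let $K_2$ be its subgroup of order four, and let $K_3$ be a
subgroup of order three. Call an action of $K$ \emph{special} if
$\Fix K_2=\Fix K_3$. Both sets are then equal to $\Fix K$.
\emph{A special real linear representation is trivial.} Indeed, $K_2$
acts trivially on the irreducible representation of dimension two, and
$K_3$ fixes a line in the irreducible representation of dimension three.

There are, however, nontrivial special actions. Let $\SO(3)$ act
linearly on the unit sphere $S^5\subset\CC^3$. Write $J_\theta$ for the
rotation through $\theta$ about $(1,1,1)$, so that $J_{2\pi/3}$ permutes
the coordinates cyclically. The next lemma is modeled on the classical
action of $S^1\times\SO(3)$ on the Brieskorn sphere
$z_0^3+z_1^2+z_2^2+z_3^2=0$; see \cite{Bredon,Hudson}. We give a direct
construction.

\begin{lemma}\label{lem:circle}
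There is a smooth circle action $\zeta_\theta$ on $S^5$, commuting with
$\SO(3)$, such that $\zeta_{2\pi/3}J_{2\pi/3}$ has no fixed point.
\end{lemma}
\begin{proof}
Put $w(z)=z_1^2+z_2^2+z_3^2$ and $E=w^{-1}(0)\subset S^5$. The real and
imaginary parts $x,y$ of $z$ are independent exactly when $|w(z)|<1$,
and $w(z)$ determines their Gram matrix. So $w$ is a principal
$\SO(3)$-bundle over the open unit disc. On its total space, let
$T_\theta z$ be the result of rotating $z$ through $\theta$ about
$x\times y$. This circle action commutes with $\SO(3)$ and with
scalars. It preserves $w$ and equals $e^{-i\theta}$ on $E$.

Over the punctured disc, $z\mapsto T_{2\arg w(z)}z$ is the square of a
bundle automorphism. The bundle is trivial and $\pi_1\SO(3)=\Z/2$, so
this square is homotopic to the identity. Hence there is a smooth bundle
automorphism $\Psi$ that equals it for $0<|w|\le1/3$ and is the identity
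for $|w|\ge2/3$. Extend $\Psi$ by the identity to $S^5\setminus E$, and
put $\zeta_\theta=\Psi e^{i\theta}\Psi^{-1}$. Near $E$ we have
$\zeta_\theta=e^{i\theta}T_{4\theta}$. Thus the action extends smoothly
over $E$, where it equals $e^{-3i\theta}$.

On $E$ the map $\zeta_{2\pi/3}J_{2\pi/3}$ equals $J_{2\pi/3}$, which has
no fixed point there. Off $E$ it is conjugate by $\Psi$ to
$e^{2\pi i/3}J_{2\pi/3}$, all of whose fixed vectors satisfy $w=0$.
\end{proof}

The maps $\operatorname{diag}(1,-1,-1)$ and $\zeta_{2\pi/3}J_{2\pi/3}$
generate a copy of $K$, and neither $K_2$ nor $K_3$ has a fixed point in
$S^5$. Take the cone over this action and multiply it by the trivial
action on $\R^j$. We obtain a special bi-Lipschitz action on
$\R^m=\R^j\times\R^6$ with fixed set $\R^j$. We call it the
\emph{cone action}.

\begin{lemma}\label{lem:rigid}
For every $R>0$ there is $\gamma_0(R)>0$ with the following property.
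Let $\alpha_t:K\to G$, $t\in[-1,1]$, be a continuous family of special
actions fixing $\infty$. Suppose that, for every $l$, each product $g$
of $l$ elements of $\bigcup_t\alpha_t(K)$ satisfies
$\|g\|\le R+\gamma_0l$. Then $\Fix\alpha_t(K)$ does not depend on $t$.
\end{lemma}
\begin{proof}
We may assume $\gamma_0\le1$, so all the actions are $D$-bi-Lipschitz on
$\R^m$, with $D=e^{2(R+1)}$. We first show that a special
$D$-bi-Lipschitz action satisfies
\begin{equation}\label{eq:smith}
 \diam(Kx)\le C(m,D)\diam(Px)\qquad(x\in\R^m,\ P=K_2,K_3).
\end{equation}
Put $r=\diam(Px)$. Take the join of $m(|P|-1)+1$ copies of $P$ and map
its vertices equivariantly to $Px$. Suppose that the $i$-skeleton has
been mapped equivariantly into the closed ball $B(x,c_ir)$. Extend the
map within this ball over one $(i+1)$-simplex of each orbit, and over
the others by equivariance. The image lies in $B(x,(Dc_i+1)r)$. By
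(T4), the resulting map of the join takes a value fixed by $P$, and
hence by $K$. This proves \eqref{eq:smith}. It follows that a limit of
special $D$-bi-Lipschitz actions is special.

Suppose that there are counterexamples with $\gamma_0\to0$. In each of
them some point is fixed by one action and not by another. After
conjugating by a similarity, the function
$t\mapsto\diam(\alpha_t(K)0)$ has minimum $0$ and maximum $1$. The
families are then compact connected subsets of one compact metric space
of actions. Let $\mathcal A$ be a Hausdorff limit of a subsequence. It
is a connected set of special actions, some of which fix $0$ and some of
which do not.

Let $\cG$ be the closed group generated by these actions. By lower
semicontinuity, $\|g\|\le R$ on $\cG$, so $\cG$ is a Lie group by (T1).
Take $\alpha\in\mathcal A$ and a point $x$ fixed by $\alpha(K)$. The
manifold $\cG/\cG_x$ injects equivariantly into $S^m$. Therefore the
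smooth action of $\alpha(K)$ on it is special, and so is the tangent
representation at $x$. This representation must be trivial, and hence
$\alpha(K)$ fixes $\cG_0x$ pointwise. We have shown that $\cG_0$
preserves $\Fix\alpha(K)$. By (T3), all members of $\mathcal A$ are
conjugate under $\cG_0$. They therefore have the same fixed set, a
contradiction.
\end{proof}

When $j>0$, a translation can slide the fixed set along itself. The next
lemma will supply points where this does not happen. A $0$-sphere is a
pair of points, and $\vol_0(\R^0)=1$.

\begin{lemma}\label{lem:spheres}
For every $D\ge1$ there are $\beta>0$ and a finite union $\Sigma_D$ of
disjoint round $j$-spheres in the open unit ball of $\R^m$ with the
following property. Let $h$ be a $D$-bi-Lipschitz embedding of the ball
into $\R^m$, and let $\pi:\R^m\to\R^j$ be linear with orthonormal rows.
Then there is $x\in\Sigma_D$ such that
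\[
 \vol_j\pi h\bigl(\Sigma_D\cap B(x,r)\bigr)\ge\beta r^j\qquad(0<r\le1).
\]
\end{lemma}
\begin{proof}
The case $j=0$ is trivial. For $j>0$, fix disjoint $j$-spheres in an
open cube, one parallel to each coordinate $(j+1)$-plane. We build
increasing unions $\Sigma^i$. At step $i$ choose finitely many disjoint
open dyadic cubes of side at most $2^{-i}$ that lie in the ball, miss
$\Sigma^{i-1}$, and cover the ball up to measure $2^{-i}$. Add a
homothetic copy of the fixed configuration in each cube.

We claim that for some $i$ we have $\vol_j\pi h(\Sigma^i)\ge1/i$ for all
$h,\pi$. Otherwise take violating pairs $(h_i,\pi_i)$ with $h_i(0)=0$,
and a subsequential limit $(h,\pi)$. Almost every point lies in a chosen
cube at all large steps. Take such a point at which $h$ has a derivative
$h'$, necessarily invertible. The map $\pi h'$ has rank $j$ on some
coordinate $(j+1)$-plane. It therefore maps a hemisphere of each sphere
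parallel to that plane homeomorphically onto a solid ellipsoid. Fix such
a hemisphere in a sufficiently small chosen cube containing our point.
By degree theory, every map sufficiently close to $\pi h$ takes this
hemisphere onto a set containing a fixed ball. This contradicts the
choice of $(h_i,\pi_i)$.

Put $\Sigma_D=\Sigma^i$ for this $i$. Suppose that the required
inequality fails at every $x\in\Sigma_D$ for some radius $r_x$. Choose
disjoint balls $B(x,r_x/5)$ such that the corresponding balls $B(x,r_x)$
cover $\Sigma_D$. Disjointness gives $\sum r_x^j\le C(\Sigma_D)$, so
$1/i\le\beta C(\Sigma_D)$. This is false for small $\beta$.
\end{proof}

\section{A family of tori in the cloud}

Let $\Lambda$ be a group of bi-Lipschitz homeomorphisms of $\R^m$ and
$Q$ a Borel Riemannian metric. We say that a homeomorphism has
\emph{stretch at most $\eps$} if almost everywhere its differential
multiplies $Q$-lengths by factors in $[e^{-\eps},e^\eps]$. A point is
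\emph{regular} if it has an open neighborhood $W$ with the following
properties. The distinct $\Lambda$-translates of $W$ are disjoint and
finite in number, $Q$ is smooth on them, every element of $\Lambda$ is a
smooth $Q$-isometry on $W$, and an element that maps $W$ to itself is
the identity on $W$. Regular points form an open invariant set.

\subsection*{Two models}
Let $\mathcal C\subset[0,1]$ be the Smith--Volterra--Cantor set of
measure $1/2$, and put $\chi(t)=2\vol_1(\mathcal C\cap(-\infty,t])$.
This Lipschitz function is $0$ exactly for $t\le0$ and $1$ exactly for
$t\ge1$. On a dense open set it is locally constant and has rational
values. Both models below are supported inside the unit ball of $\R^m$.

\paragraph{The cone model.}
The parameters are $D$ and $\eps>0$. Using orthonormal normal frames,
identify a thin tubular neighborhood of $\Sigma_D$ with
$\Sigma_D\times B^6(0,2r_0)$. Take it so thin that the product metric is
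within a factor $2$ of the Euclidean one. Write its points as $(y,rz)$
with $z\in S^5$, and put $t=\eps'\log(r_0/r)$ for a small $\eps'>0$.

Fix a metric on $S^5$ invariant under the group $S^1\times\SO(3)$ of
Lemma~\ref{lem:circle}. Let $Q^t$ be this metric for $t\ge3$, the round
metric for $t\le2$, and a smooth convex interpolation between them on
$[2,3]$. Put $Q=dy^2+dr^2+r^2Q^t$ for $0<r\le r_0$. Interpolate to the
Euclidean metric for $r_0\le r\le2r_0$, and use the Euclidean metric at
all other points. There is a constant $L>1$, independent of the
parameters, such that
\begin{equation}\label{eq:L}
 L^{-1}|\xi|<|\xi|_Q<L|\xi|
 \qquad\text{for every nonzero tangent vector }\xi.
\end{equation}
Define $a$ and $b$ to be the identity outside $\{0<r\le r_0\}$, and on
this set put
\begin{align*}
 a(y,rz)&=\bigl(y,\ r\operatorname{diag}
      (1,e^{\pi i\chi(t-1)},e^{\pi i\chi(t-1)})z\bigr),\\
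 b(y,rz)&=\bigl(y,\ r\,\zeta_{2\pi\chi(t-3)/3}J_{2\pi\chi(t)/3}z\bigr).
\end{align*}
For each $t$ these maps act on $S^5$ by isometries of $Q^t$. Since
$|r\,dt/dr|=\eps'$, they have stretch at most $\eps$ when $\eps'$ is
small. On a shell where all three values of $\chi$ are constant, they
generate a finite group. It is cyclic for $t\le1$, consists of monomial
matrices with roots of unity as entries for $1\le t\le2$, and lies in the
product of a finite cyclic group and the tetrahedral group for $t\ge2$.
Hence regular points are dense.

The components of $\{r\le r_0e^{-4/\eps'}\}$ are the \emph{cores}, and
$r_0e^{-4/\eps'}$ is the \emph{core radius}. On a core, $a$ and $b$
generate $K$, acting in the normal directions as in the cone action.

\paragraph{The shift model.}
The parameters are an integer $N$ and a prime $q>N$. The metric is
Euclidean. Let $\sigma(t)=\chi(8\dist(t,\Z)-1)$, and put
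\[
 \sigma_1(r)=\sigma(Nr)\chi(8-10r),\qquad
 \sigma_2(r)=\sigma(Nr+\tfrac12)\chi(8-10r).
\]
The torus $T^2$ acts on $\R^m=\CC^2\times\R^{m-4}$ by rotating the two
complex coordinates. For $x=(z_1,z_2,x')$ define
\[
 c(x)=\bigl(e^{2\pi i\sigma_1(|x|)/q}z_1,\
            e^{2\pi i\sigma_2(|x|)/q}z_2,\ x'\bigr).
\]
The stretch of $c$ is $O(N/q)$, and regular points are again dense. For
every $t$, one of $\sigma(t)$ and $\sigma(t+\frac12)$ equals $1$. Each
maximal interval where one of these two functions equals $1$ contains an
interval where the other vanishes. We call $(\frac13,\frac13,0)$ the
\emph{focus} of the model.

\subsection*{Inserting the models}
The following lemma lets us nest the models without increasing $L$.

\begin{lemma}\label{lem:straight}
Suppose that $Q$ satisfies \eqref{eq:L} and $x$ is regular for
$(\Lambda,Q)$. One can change $Q$, and then transport the pair by a
diffeomorphism, so that the metric becomes Euclidean near $\Lambda x$.
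Both changes are supported in an arbitrarily small neighborhood of
$\Lambda x$. They preserve \eqref{eq:L}, regularity and all stretch
bounds.
\end{lemma}
\begin{proof}
Blend $Q$ with the constant metric $Q_x$ near $x$, and copy this change
along the orbit. The change is uniformly small, so \eqref{eq:L}
persists, and $\Lambda$ still acts isometrically near the orbit. Each
point of the orbit now has an isometric chart $\iota$ from a Euclidean
neighborhood of $0$. The singular values of $d\iota$ lie in $(1/L,L)$.

A $C^1$-small change in a small ball makes $\iota$ affine near $0$. Let
$OS$ be the polar decomposition of its linear part. In a still smaller
ball replace $OSv$ by $OS^{\phi(\log|v|)}v$, where $\phi$ increases from
$0$ near $-\infty$ to $1$ near the boundary of that ball. If $\sup|\phi'|$
is small, the differential is everywhere close to $OS^{\phi}$. So its
singular values lie in $(1/L,L)$. A local diffeomorphism of $\R^m$ that
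is linear outside a compact set is a diffeomorphism. We thus get a chart
$\iota'$ with the same image that is a Euclidean isometry near $0$.
Transport the pair by $\iota'\iota^{-1}$ near each point of the orbit.
\end{proof}

After this change, $\Lambda$ permutes small round balls about the points
of $\Lambda x$ by Euclidean isometries, and the stabilizer of each ball
acts trivially on it.

We construct inductively groups $\Lambda_k$, metrics $Q_k$ satisfying
\eqref{eq:L}, and numbers $\delta_k>0$. The group $\Lambda_k$ has
finitely many generators, each with a \emph{weight} that bounds its
stretch. Regular points are dense. Each stage also adds finitely many
\emph{marks}. A mark is the union of a finite orbit of disjoint closed
discs, which are called its \emph{cells}. Marks stay unchanged and
invariant at later stages. Let $U_k$ be the set of regular points that
are not on the boundary of any cell constructed up to stage $k$. It is
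open, dense and invariant.

Start with the trivial group, the Euclidean metric, $\delta_0=1$, and
the closed unit ball as the only mark. Enumerate the open balls with
rational center and radius. A \emph{task} is a triple $(M,O,D)$, where
$M$ is a mark, $O$ is a rational ball disjoint from $M$, and $D$ is a
positive integer. Each stage treats one task whose mark already exists.
We schedule the stages so that every task is treated infinitely often.

Suppose that stage $k$ treats $(M,O,D)$. All changes of the group and
the metric will be supported in a finite $\Lambda_{k-1}$-invariant family
of disjoint discs in $U_{k-1}$ of diameter less than $\delta_{k-1}/2$.
In particular, they do not affect the old marks or the way old
generators permute their cells.

\begin{enumerate}
\item Use Lemma~\ref{lem:straight} to obtain an orbit of round
Euclidean balls, called \emph{containers}, one of which lies in $O$.
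They all lie outside $M$. Let $p_k^c$ be the factorial of their number.
Inside one container choose $p_k^c$ disjoint closed round balls of a
common radius $\ell_k$. Their translates are the \emph{shift balls}.
Denote the set of shift balls by $\cV_k^c$.

\item In the same way, obtain finitely many orbits of disjoint
containers inside $M$, of diameter less than $\ell_k/k$, whose union is
$(\ell_k/k)$-dense in $M$. Let $p_k^a=p_k^b$ be the factorial of the total
number of these containers. Inside one container of each orbit choose
$2p_k^a$ disjoint closed round balls. Their translates are the
\emph{cone balls}, and they form the set $\cV_k^a=\cV_k^b$.

\item In one cone ball of each orbit insert a similar copy of the cone
model with parameters $D$ and $1/k$. Copy it along the orbit. Let $r_k$
be the least resulting core radius. Insert the shift model into the
shift balls in the same way. Its parameters are
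$N_k\ge k^2\max\{1,\ell_k/r_k\}$ and a prime $q_k>N_k$ so large that the
stretch is at most $1/k$. This defines $Q_k$.

For $g\in\{a,b,c\}$ and $V\in\cV_k^g$, let $g_V$ be the copy of $g$
supported in $V$. To obtain $\Lambda_k$, add the generators
$g_I=\prod_{V\in I}g_V$ for all $I\subset\cV_k^g$, each with weight
$1/k$. Write $\Gamma_V$ for the group of the model in $V$ at this stage.
The old generators permute the models isometrically. Hence
$\Lambda_kx\cap V=\Gamma_Vx$ for $x\in V$, the old stretch bounds
persist, and regular points are dense.

\item Declare the orbits of the containers and of the model balls to be
marks. Next choose \emph{test cells} in the regular set. In each core
choose one $K$-orbit of twelve disjoint discs. In each shift ball,
choose one orbit of $q_k$ disjoint discs in each maximal shell of
$\{0<r<0.7\}$ on which $\sigma_1$ or $\sigma_2$ vanishes. Make these
choices equivariantly, and declare the $\Lambda_k$-orbits to be marks.
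Add one more mark with a cell in the $k$th rational ball.

All cycles of $g_V$ on the test cells chosen in $V$ have the same prime
length $q_k^g$, where $q_k^a=2$, $q_k^b=3$ and $q_k^c=q_k$. The
\emph{test cells of $V$} will always mean those chosen at this stage.

\item Choose $0<\mu_k<\ell_k/(kq_k)$ smaller than the distance between
any two test cells of this stage. Choose $\delta_k\le\delta_{k-1}/2$
smaller than the distance between any two model balls of this stage, and
so small that each such ball $V$ has the following property. Every
$k$-Lipschitz map $s:V\to V$ satisfying
$\dist(sx,\Gamma_Vx)\le\delta_k$ on $U_k\cap V$ is uniformly within
$\mu_k$ of a $k$-Lipschitz map $s^0:V\to V$ with
\begin{equation}\label{eq:exact}
 s^0x\in\Gamma_Vx\qquad(x\in U_k\cap V).
\end{equation}
Such a $\delta_k$ exists by the Arzel\`a--Ascoli theorem, since these
orbits are finite.
\end{enumerate}

Let $A$ be the closed subgroup of $G$ consisting of the elements that
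map every mark onto itself. It permutes the cells of each mark.

\begin{lemma}\label{lem:A}
Every $s\in A$ fixes $\infty$, moves the points of $\R^m$ by at most $1$,
and is $e^{2\|s\|}$-bi-Lipschitz. If $s$ preserves a model ball $V$ of
stage $k\ge e^{2\|s\|}$, then on $V$ it is within $\mu_k$ of a
$k$-Lipschitz map $s^0$ satisfying \eqref{eq:exact}. The permutation
group induced by $A$ on $\cV_k^g$ has order at most $p_k^g$.
\end{lemma}
\begin{proof}
By the bound on the supports at stage $l$, the orbit $\Lambda_lx$ lies
in the $(\delta_{l-1}/2)$-neighborhood of $\Lambda_{l-1}x$. Thus for
$l>k$ it lies in the $\delta_k$-neighborhood of $\Lambda_kx$. Let
$x\in U_k$. Every neighborhood of $x$ contains a cell $B$ of some stage
$l>k$, and $sB\subset\Lambda_lB$. Letting $B$ shrink to $x$ and using
regularity, we obtain $\dist(sx,\Lambda_kx)\le\delta_k$. For $k=0$ this
gives the first assertion. The second follows from the choice of
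$\delta_k$. Finally, an orbit of model balls has at most one member in
each container of its stage. So the permutation of the containers
determines the permutation of the model balls.
\end{proof}

\subsection*{The space $Y$ and the map $\Theta$}
By \eqref{eq:L} and the chain rule, a word $w$ in the generators of
$\Lambda_k$ and their inverses is
$L^2e^{\operatorname{wt}w}$-bi-Lipschitz, where $\operatorname{wt}w$ is
its total weight. Each generator $g_I$ is conjugated at every later
stage, and all its versions move points by at most $1$. Along a diagonal
subsequence of the stages, these versions converge to a map $\hat g_I$.
The limits belong to $A$, permute the cells in the same way, and satisfy
the same word estimate. For fixed $k$ and $g$ the maps $\hat g_V$
commute, and $\hat g_I=\prod_{V\in I}\hat g_V$. Put
\[
 \rho(x,y)=\sup_we^{-\operatorname{wt}w}|wx-wy|,
\]
where $w$ runs over all words in the limit generators and their
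inverses, including the empty word. Then $\rho$ is a metric with
$|x-y|\le\rho(x,y)\le L^2|x-y|$. A limit generator of stage $k$ is
$e^{1/k}$-bi-Lipschitz for $\rho$.

We use the hyperbolic cone of Bonk and Schramm \cite{BS}. For a metric
space $(X,\rho)$, let $\Con(\rho)$ be $X\times(0,\infty)$ with the metric
\[
 d\bigl((x,s),(y,t)\bigr)=2\log\frac{\rho(x,y)+\max\{s,t\}}{\sqrt{st}}.
\]
An $e^\eps$-bi-Lipschitz bijection $g$ induces a bijection
$g\times\mathrm{id}$ of the cones with distortion at most $2\eps$. The
cone metric over Euclidean $\R^m$ differs from the hyperbolic metric by a
bounded function. Thus $Y=\Con(\rho)$ is a proper space in $[\HH^n]$,
marked by the identity $f_0$. In this marking,
\begin{equation}\label{eq:initial}
 |\hat g_V|_{f_0}\le2/k\qquad(V\in\cV_k^g).
\end{equation}

For $z\in[0,1]^{\cV_k^g}$ define
\[
 \rho_z(x,y)=\sum_{I\subset\cV_k^g}\ \prod_{V\in I}z_V
      \prod_{V\notin I}(1-z_V)\ \rho(\hat g_Ix,\hat g_Iy).
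\]
The map $\hat g_V$ is an isometry from the metric with $z_V=1$ to the
corresponding metric with $z_V=0$. So the family closes up, as does the
circle in \cite{MNN}, and $z\mapsto\Con(\rho_z)$ defines a continuous map
\[
 \Theta_k^g:\TT_k^g=(\R/\Z)^{\cV_k^g}\longrightarrow[\HH^n].
\]
It takes $0$ to $Y$, and its image lies within $1/k$ of $Y$. Rescale
$\TT_k^g$ to have diameter $1/k$, and let $\TT$ be the metric wedge of all
these tori at $0$. It is compact, and the maps $\Theta_k^g$ combine into
a continuous map $\Theta:\TT\to[\HH^n]$.

\section{The three steps of the obstruction}

Let $(Z,f)$ be a marked space. For $V\in\cV_k^g$ and $\eps>0$ put
\[
 S(V,\eps)=\{s\in A:\ sV=V,\ |s|_f\le\eps\}.
\]
Call $V$ \emph{$(g,\eps)$-active} if every orbit of the group
$\langle S(V,\eps)\rangle$ on the test cells of $V$ has cardinality
divisible by $q_k^g$. Call $(Z,f)$ \emph{saturated} if there are
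$\eps_k\to0$ such that, for all large $k$ and each $g\in\{a,b,c\}$, fewer
than $p_k^g$ balls of $\cV_k^g$ fail to be $(g,\eps_k)$-active. By
\eqref{eq:initial}, $(Y,f_0)$ is saturated. Finally, call $(Z,f)$
\emph{$\gamma$-confined} if every $h\in G$ with $|h|_f<\gamma$ belongs
to $A$.

\subsection*{Step 1. A saturated space is confined}

\emph{For every $R>0$ there is $\gamma>0$ such that every saturated
$(Z,f)$ with $2d_{\gh}(Z,\HH^n)<R$ is $\gamma$-confined.}

\begin{proof}
Take $\gamma=\gamma_0(4R)/4$, with $\gamma_0$ from
Lemma~\ref{lem:rigid}. Suppose that $|h|_f<\gamma$ and $h\notin A$.
Replacing $h$ by $h^{-1}$ if necessary, we have $hM\not\subset M$ for
some mark $M$. Choose a closed round ball $B\subset M$ with
$hB\subset\R^m\setminus M$, an integer $D$ such that $h$ is
$D$-bi-Lipschitz on $B$, and a rational ball $O$ whose closure lies in
the interior of $hB$. Let $k\to\infty$ through the stages that treat
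$(M,O,D)$. We pass to subsequences freely, and constants $C$ do not
depend on $k$. By \eqref{eq:length} and Lemma~\ref{lem:A}, the elements
of all sets $S(V,\eps_k)$ are uniformly bi-Lipschitz and have
approximations $s^0$ for large $k$.

\smallskip\noindent\emph{Choice of a point.}
By saturation, the container in $O$ contains an active shift ball
$V_k$. Let $o_k$ be its focus. There is a container in $M$ within
$\ell_k/k$ of $h^{-1}o_k$, and it lies in $B$ for large $k$. Among its
$2p_k^a$ cone balls, choose a ball $V_k'$ that is active for both $a$ and
$b$. Let $\Sigma'_k$ be the copy of $\Sigma_D$ in $V_k'$.

Let $\Pi_k$ be the tangent plane at $o_k$ to the $T^2$-orbit of the
shift model. Choose $\pi_k:\R^m\to\R^j$ with orthonormal rows and
$\pi_k\Pi_k=0$. We may assume $\Pi_k\to\Pi$ and $\pi_k\to\pi$.
Lemma~\ref{lem:spheres} gives $x_k\in\Sigma'_k$ with
\begin{equation}\label{eq:volume}
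 \vol_j\pi_kh\bigl(\Sigma'_k\cap B(x_k,r)\bigr)\ge\beta r^j
 \qquad(0<r\le r_k).
\end{equation}
The point $y_k=hx_k$ satisfies $|y_k-o_k|\le2D\ell_k/k$.

\smallskip\noindent\emph{The cone action at $x_k$.}
Consider the core containing $x_k$. The set where $K$ acts freely is
connected and dense in it. By \eqref{eq:exact} and continuity, for
$s\in S(V_k',\eps_k)$ the map $s^0$ agrees on this core with a single
element $\kappa(s)\in K$. By the choice of $\mu_k$, the maps $s$ and
$\kappa(s)$ permute its twelve test cells in the same way. Since $V_k'$
is active for $a$ and $b$, the elements $\kappa(s)$ generate a subgroup
of order divisible by $6$. The only such subgroup of $A_4$ is $A_4$
itself. Multiplying at most twelve of the maps $s$, we get for each
$\kappa\in K$ an element $w_{k,\kappa}\in A$ such that
\begin{equation}\label{eq:w}
 |w_{k,\kappa}|_f\le12\eps_k,\qquad
 |w_{k,\kappa}x-\kappa x|\le C\mu_k\quad\text{for }|x-x_k|\le r_k/2.
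\end{equation}
Here we used $\mu_k=o(r_k)$ to keep the intermediate points in the core.

\smallskip\noindent\emph{A translation at $y_k$.}
Use the coordinates of the shift model in $V_k$, and let
$s\in S(V_k,\eps_k)$. On a shell where $\sigma_1,\sigma_2$ are constant,
$\Gamma_{V_k}$ acts through a finite subgroup of $T^2$. This subgroup
acts freely on the connected dense subset $z_1z_2\ne0$, so $s^0$ agrees
on the shell with one of its elements. Such shells are dense. Hence
\[
 s^0(x)=\omega(|x|)\,x,\qquad \omega=(\omega_1,\omega_2):(0,1)\to T^2 .
\]
On $[1/4,0.7]$ the function $\omega$ is $Ck$-Lipschitz. There
$\omega_i=1$ on every interval where $\sigma_i=0$, and $\omega_i$ is a
constant $q_k$th root of unity on every interval where $\sigma_i=1$. In
particular, $|\omega_i-1|\le Ck/N_k\to0$ there.

The radial coordinate of $y_k$ lies in a maximal interval where
$\sigma_i=1$, for some $i$. This interval contains one where the other
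function vanishes, and the corresponding shell contains test cells.
Since $V_k$ is active, some $s_k\in S(V_k,\eps_k)$ moves one of these
cells. For this element, $\omega_i\ne1$ on the whole interval. In the
original coordinates, $\lambda_k=|s_k^0y_k-y_k|$ therefore satisfies
\[
 C^{-1}\ell_k/q_k\le\lambda_k\le Ck\ell_k/N_k .
\]
Thus $\mu_k=o(\lambda_k)$, $\lambda_k=o(r_k)$ and $\lambda_k=o(\ell_k)$.

The maps $v\mapsto(s_k(y_k+\lambda_kv)-y_k)/\lambda_k$ subconverge to a
bi-Lipschitz map $\bar s$, and we may replace $s_k$ by $s_k^0$ in this
limit. The formula for $s_k^0$ shows that
$\bar s(v)=v+\xi(\langle v,e\rangle)$. Here $e\perp\Pi$ is the limiting
radial direction, $\xi$ takes values in $\Pi$, and $|\xi(0)|=1$. For each
fixed $i$ we have $|s_k^i|_f\to0$. By \eqref{eq:length} and
Lemma~\ref{lem:A}, all the maps
$\bar s^i(v)=v+i\xi(\langle v,e\rangle)$ have a common Lipschitz
constant. So $\xi$ is a constant unit vector of $\Pi$.

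\smallskip\noindent\emph{The contradiction.}
Choose integers $\nu_k\to\infty$ and put $\Delta_k=\nu_k\lambda_k$.
Define
\[
 \phi_k(v)=x_k+\Delta_kO_kv,\qquad \psi_k(v)=y_k+\Delta_kv,
\]
where the orthogonal map $O_k$ identifies $\R^j\times\R^6$ with the
tangent space and the framed normal space of $\Sigma'_k$ at $x_k$. Let
$\tau_t$ be the translation by $t\xi$. By a diagonal argument, if $\nu_k$
grows slowly enough, then $\nu_k\eps_k\to0$, $\Delta_k=o(r_k)$, and
$\psi_k^{-1}s_k^{\lfloor t\nu_k\rfloor}\psi_k\to\tau_t$ for
$|t|\le1$. By \eqref{eq:w}, $\phi_k^{-1}w_{k,\kappa}\phi_k$ converges to
the element $\kappa$ of the cone action. Also $\psi_k^{-1}h\phi_k$
subconverges to a bi-Lipschitz homeomorphism $\bar h$ of $\R^m$.

Take $u$ as in \eqref{eq:conjugate}, and M\"obius maps $M_k$ such that
$M_ku\psi_k$ fixes $\infty$ and two given points of $\R^m$. These maps
subconverge to some $\bar u$. All the sequences above have bounded
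$\|\cdot\|$, so the convergence takes place in $G$. Therefore
\begin{align*}
 \alpha_t(\kappa)&:=(\bar u\tau_t\bar h)\,\kappa\,
                    (\bar u\tau_t\bar h)^{-1}\\
 &\phantom{:}=\lim_k\,(M_ku)\,\bigl(s_k^{\lfloor t\nu_k\rfloor}h\,
   w_{k,\kappa}\,h^{-1}s_k^{-\lfloor t\nu_k\rfloor}\bigr)\,(M_ku)^{-1}.
\end{align*}
The middle factor has length at most $2\gamma+o(1)$. By
\eqref{eq:conjugate}, a product of $l$ elements $\alpha_t(\kappa)$ has
$\|\cdot\|\le4R+4\gamma l$. Lemma~\ref{lem:rigid} shows that
$\bar h(\R^j)$ is invariant under $\tau_t$ for $|t|\le1$, and hence for
all $t$.

Apply \eqref{eq:volume} with $r=\Delta_k$. After rescaling, the sets
there lie in shrinking neighborhoods of the compact set
$\pi\bar h(\R^j\cap B(0,1))$. So this set has measure at least $\beta$.
Since $\pi\xi=0$, the linear map $v\mapsto(\pi v,\langle v,\xi\rangle)$
takes $\bar h(\R^j)$ onto $\pi\bar h(\R^j)\times\R$. Thus a Lipschitz
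image of $\R^j$ has positive measure in $\R^{j+1}$, which is impossible.
\end{proof}

\subsection*{Step 2. Loops near a confined space have holonomy}

Let $P_k$ be the finite group of permutations induced by $A$ on the
cells of stages at most $k$. Let $(Z_0,f)$ be $\gamma$-confined, and let
$\cU$ be the open ball of radius $\gamma/8$ about $Z_0$. For each
$Z\in\cU$ choose a correspondence $E_Z$ from $Z_0$ to $Z$ of distortion
less than $\gamma/4$. For a correspondence $F$ from $Z\in\cU$ to
$Z'\in\cU$ of finite distortion put
\[
 [F]=\partial_f(E_{Z'}^{-1}FE_Z).
\]
Then $[F'F]=[F'][F]$. If $\dis F<\gamma/2$, then $[F]\in A$ by
confinement. Given a path in $\cU$, subdivide it and choose
correspondences $F_1,\dots,F_l$ between consecutive spaces.

\emph{For each $k$, the image of $[F_l]\cdots[F_1]$ in $P_k$ is the same
for all sufficiently fine subdivisions and all $F_i$ of sufficiently
small distortion. It is multiplicative under concatenation and invariant
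under homotopies in $\cU$ with fixed endpoints.}

\begin{proof}
We claim that there is $0<\eta<\gamma/6$ such that $[F]$ is trivial in
$P_k$ whenever $F$ is a self-correspondence of a space in $\cU$ with
$\dis F<3\eta$. By \eqref{eq:length},
\[
 \|[F]^i\|\le2|i|\dis F+\gamma+4\dis f\qquad(i\in\Z).
\]
If the claim fails, Lemma~\ref{lem:A} gives a limit $s\in A$ of elements
$[F]$ with $\dis F\to0$ that is nontrivial in $P_k$. The numbers
$\|s^i\|$ are bounded, and all powers of $s$ move points by at most $1$.
Hence the closure of $\langle s\rangle$ is compact. It is a Lie group by
(T1), and it is trivial by (T2). This contradiction proves the claim.

For $d_{\gh}(Z,Z')<\eta/2$, let $e(Z,Z')\in P_k$ be the image of $[F]$,
where $F$ is any correspondence from $Z$ to $Z'$ with $\dis F<\eta$. By
the claim it is well defined, and
$e(Z',Z'')e(Z,Z')=e(Z,Z'')$ whenever all three terms are defined.
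The assertions follow by subdividing paths and homotopies.
\end{proof}

We call this element of $P_k$ the \emph{holonomy} of the path. For a
loop at $Z$, it is the image of $\partial_{f'}(F_l\cdots F_1)$, where
$f'=fE_Z^{-1}$. Consequently, \emph{the holonomy of a loop depends only
on the loop and on the marking $f'$ of its base point}. It does not
depend on the center $Z_0$ or on the other choices $E_{Z'}$. Nor does it
depend on the representatives of the intermediate points, since these
can be changed by correspondences of arbitrarily small distortion.

Say that a map of $\TT_k^g$ has \emph{standard holonomy} if there is
$v\in P_k$ such that the loop at $0$ with winding numbers $(n_V)$ has
holonomy $v\bigl(\prod_V\hat g_V^{n_V}\bigr)v^{-1}$. This property is
preserved by free homotopies in $\cU$. For $(Z_0,f)=(Y,f_0)$ and large
$k$, the map $\Theta_k^g$ has standard holonomy. Indeed, along the $V$th
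coordinate circle one can use identity correspondences and close up with
the isometry $\hat g_V\times\mathrm{id}$.

\subsection*{Step 3. Standard holonomy forces saturation}

\emph{Keep the setting of Step~2, and let $Z\in\cU$ and $f'=fE_Z^{-1}$.
Suppose that for all large $k$ and each $g$ there is a map
$\Phi_k^g:\TT_k^g\to\cU$ with $\Phi_k^g(0)=Z$ and standard holonomy.
If the diameters of the images tend to zero, then $(Z,f')$ is saturated.}

\begin{proof}
Choose $\eps_k\to0$ so that $Z$ has a correspondence of distortion less
than $\eps_k/3$ to each $Z'$ in the images of the maps $\Phi_k^g$. Fix
$g$ and a large $k$, and write $T=\TT_k^g$, $\cV=\cV_k^g$ and $q=q_k^g$.
For $Z'\ne Z$ in the image of $T$ we may take $E_{Z'}$ to be the
composite of $E_Z$ with this correspondence. Then the holonomy along each
sufficiently short segment of $T$ is represented by an element $s\in A$
with $|s|_{f'}\le\eps_k$.

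For $z\in T$, let $v_z$ be the holonomy along a path from $0$ to $z$,
multiplied on the right by the element $v$ in the definition of standard
holonomy. The loops at $z$ then have holonomy
\begin{equation}\label{eq:holonomy}
 v_z\Bigl(\prod_{V\in\cV}\hat g_V^{n_V}\Bigr)v_z^{-1}.
\end{equation}
These elements act trivially on $\cV$. So the permutation $\bar v_z$ of
$\cV$ induced by $v_z$ does not depend on the path. By
Lemma~\ref{lem:A}, it takes at most $p_k^g$ values. For each value
$\theta$, let $T_\theta$ be the open $\delta$-neighborhood of
$\{z:\bar v_z=\theta\}$, where $\delta>0$ is small. These sets cover $T$.

A loop in $T_\theta$ is freely homotopic in $T$ to a polygon with sides
shorter than $3\delta$ and with $\bar v_z=\theta$ at every vertex. The
holonomy along each side fixes every ball of $\cV$. Hence, for every
$V\in\cV$, the holonomy of the polygon is represented by an element of
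$\langle S(V,\eps_k)\rangle$.

Suppose that $V$ is not $(g,\eps_k)$-active, and put $W=\theta^{-1}V$.
If the winding number $n_W$ of our polygon were not divisible by $q$,
then all cycles of \eqref{eq:holonomy} on the test cells of $V$ would
have length $q$. Every orbit of $\langle S(V,\eps_k)\rangle$ is a union
of these cycles, so $V$ would be active. It follows that the coordinate
class $x_W\in H^1(T;\Z/q)$ vanishes on $T_\theta$.

We finish with the Lusternik--Schnirelmann cup product argument. If at
least $p_k^g$ balls are not active, we can choose such a ball
$W=W_\theta$ for each value $\theta$ so that the $W_\theta$ are distinct.
Each $x_{W_\theta}$ comes from $H^1(T,T_\theta;\Z/q)$. The sets
$T_\theta$ cover $T$, so the product of these classes is zero. But a
product of distinct coordinate classes of a torus is nonzero. Thus fewer
than $p_k^g$ balls fail to be active.
\end{proof}

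\paragraph{Joining the three steps.}
Every neighborhood of the wedge point of $\TT$ contains the compact
wedge $\TT'$ of all tori of stages $k\ge k_0$, for some $k_0$. Suppose
that $H:\TT'\times[0,1]\to[\HH^n]$ is a homotopy from $\Theta|_{\TT'}$ to
a constant map. Put $Y_t=H(0,t)$. By uniform continuity, the diameters of
$H(\TT_k^g\times\{t\})$ tend to zero as $k\to\infty$, uniformly in $t$.
Choose $R>2\max_td_{\gh}(Y_t,\HH^n)$, and take $\gamma$ from Step~1.
Choose $0=t_0<\dots<t_l=1$ such that
$d_{\gh}(Y_t,Y_{t_i})<\gamma/16$ for $t\in[t_i,t_{i+1}]$.

We show by induction that $Y_{t_i}$ has a marking $f_i$ for which it is
$\gamma$-confined and for which $H(\cdot,t_i)$ has standard holonomy on
$\TT_k^g$, for all large $k$ and each $g$. For $i=0$ this follows from
Steps~1 and~2, because $(Y,f_0)$ is saturated.

Assume it for $i$, and apply Step~2 with center $(Y_{t_i},f_i)$. For
large $k$, the set $H(\TT_k^g\times[t_i,t_{i+1}])$ lies in $\cU$. So
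$H(\cdot,t_{i+1})$ also has standard holonomy on these tori. By Step~3,
$Y_{t_{i+1}}$ is saturated for the marking
$f_{i+1}=f_iE_{Y_{t_{i+1}}}^{-1}$. By Step~1 it is $\gamma$-confined,
with the same $\gamma$. The holonomy of a loop depends only on the loop
and its marked base point, so it is still standard when computed with
the new center. This completes the induction.

At $t=1$ the maps of the tori are constant and have trivial holonomy.
Standard holonomy is nontrivial, since $\hat g_V$ moves the test cells of
$V$. This contradiction shows that $\Theta$ is not null-homotopic on any
neighborhood of the wedge point. A contraction of a neighborhood of $Y$
inside $[\HH^n]$ would give such a null-homotopy, so
Theorem~\ref{thm:main} is proved.\qed

\paragraph{The Lipschitz distance.}
Recall that $d_L(X,X')$ is the infimum of the numbers $\eps$ for which
there is an $e^\eps$-bi-Lipschitz bijection $X\to X'$. Let $\mathcal L_m$
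be the space of metric spaces at finite Lipschitz distance from $\R^m$.
The cone construction is a $1$-Lipschitz map
$\mathcal L_m\to[\HH^{m+1}]$. The map $\Theta$ is its composite with the
continuous map $\TT\to\mathcal L_m$ given by $z\mapsto(\R^m,\rho_z)$.
Since $\Theta$ is not null-homotopic, $\mathcal L_m$ is not contractible.
This proves Corollary~\ref{cor:lip}.\qed

\end{document}
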